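\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\LL{{\mathbb L}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}

\begin{document}
\title[The categorical entropy and the topological entropy]
{An elementary proof that the categorical entropy equals the topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta--Takahashi proved that the categorical entropy and the topological entropy agree for surjective endomorphisms of smooth complex projective varieties. We give a short proof of their theorem from the definitions of the two entropies, without assuming the theorem of Gromov--Yomdin. The algebraic part is one cycle of five inequalities. In the dynamical part, Yomdin's reparametrization theory is replaced by a determinant of divided differences and a count of monomials.
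\end{abstract}
\maketitle

\section{Introduction}
The topological entropy $h_{top}(f)$ of a map $f$ is the growth rate of the number of orbits which can be told apart in $n$ steps. The entropy of an exact endofunctor $F$, due to Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, is the growth rate of the number of cones needed to build $F^nG$ from a split-generator $G$. An endomorphism $f$ of a smooth projective variety thus has a second entropy $h_{cat}(f)$, that of $\LL f^*$. The two were identified under a condition on eigenvalues in Theorem~2.12 in \cite{DHKK}, and in general in the main theorem of Kikuta--Takahashi (Theorem~5.5 in \cite{KT}). In this paper, we give a simpler proof of the latter:

\begin{thm*}[Theorem~\ref{main}]
For a surjective endomorphism $f$ of a smooth projective variety over $\CC$, we have
\[
h_{cat}(f)=\log\rho([\LL f^*])=\log\max_q r_q(f)=\log\max_q d_q(f)=h_{top}(f).
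\]
Here $\rho([\LL f^*])$ and $r_q(f)$ are the spectral radii on the numerical Grothendieck group and on $H^{q,q}$, and $d_q(f)$ is the $q$-th dynamical degree.
\end{thm*}

The proof in \cite{KT} expands a Riemann--Roch formula and isolates its dominant terms by means of Jordan blocks. The shortest route which we know in the literature is that of Ouchi (Theorem~5.2 in \cite{Ouc}). He obtains $h_{cat}(f)=\log\rho([\LL f^*])$ in a few lines from Fujita's vanishing theorem and two theorems on smooth proper dg categories (Theorem~2.7 in \cite{DHKK} and Theorem~2.13 in \cite{KST}). Both routes reach $h_{top}(f)$ only by quoting the theorem of Gromov--Yomdin \cite{Gro1,Gro2,Yom}, and most of the difficulty lies there. The proofs of Yomdin's inequality known to us in this generality reparametrize the iterates inductively, using a parametrization theorem for semialgebraic sets (see \cite{Yom,Gro1,Bur}, and \cite{BN2} for analytic maps).

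We compare both entropies with one quantity, the volume of the graph of $f^n$.

On the algebraic side, a single cycle of inequalities (Proposition~\ref{cycle}) gives all the equalities but the last at once. It needs no dg enhancement, Jordan blocks, Chow groups or expansion of the Riemann--Roch formula. For a reader who grants the theorem of Gromov--Yomdin, as the earlier proofs do, this is the whole proof.

On the dynamical side, we bound the volume of the graph over a Bowen ball by counting points in the fibers of coordinate projections. Only points with large Jacobian matter. An explicit determinant separates these points from each other, and linear algebra shows that there are few of them. This is the main simplification: no semialgebraic geometry, reparametrization or passage to an iterate remains.

Apart from standard facts on duality, linear algebra and calculus, the proof quotes only Orlov's split-generators (already needed for the statement), the Kodaira vanishing theorem, the Hirzebruch--Riemann--Roch theorem and Lelong's inequality. No theorem about either entropy is assumed.

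Let us say what is borrowed. The individual links of the cycle are known arguments. Link (b) follows \cite{KST}. Links (c) and (d) follow the proofs of Theorems~2.7 and~2.12 in \cite{DHKK}. Link (e) is the classical bound of cohomology by volume (cf.\ \cite{Gro1,DS}). Comparisons finer than the exponential growth rate appear in \cite{FFO} and, for abelian varieties, in \cite{Fan}. The upper bound for $h_{top}(f)$ is Gromov's argument \cite{Gro2}. The estimate in Proposition~\ref{bowen}~(ii), and its use for the lower bound, are Yomdin's \cite{Yom}. Our proof of that estimate appears to be new, although its two tools are old. One is interpolation by the B\'ezoutian determinant (see \cite{AY}). The other is a dimension count played against a Taylor remainder, in the manner of Siegel and of Bombieri--Pila \cite{BP}. In the counting of rational points, Binyamini--Novikov \cite{BN1} have likewise replaced reparametrizations by complex analysis, with a different method.

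The paper is organized as follows. Sections~2, 3 and~4 contain the notations, the definitions of the two entropies and the preparatory lemmas. The results are stated in Section~5 and proved in Section~6.

\section{Notations}
We fix a smooth projective variety $X$ over $\CC$ of dimension $d\ge1$, an arbitrary very ample invertible sheaf $\L$ on it, and a K\"ahler form $\omega$ representing $c_1(\L)$. Distances on $X$ are measured with $\omega$. We write $\pi_1,\pi_2:X\times X\longrightarrow X$ for the projections, $\Delta$ for the diagonal, and $\DD\subset\CC$ for the open unit disc.

For objects $M,N$ of the bounded derived category $\D^b(X)$ of coherent sheaves, put
\[
\delta'(M,N):=\sum_{i\in\ZZ}\dim{\rm Hom}(M,N[i]),\quad
\chi(M,N):=\sum_{i\in\ZZ}(-1)^i\dim{\rm Hom}(M,N[i]).
\]
The smallest thick subcategory containing $M$ is written $\langle M\rangle$, and $M$ is a {\it split-generator} if this is the whole category. On a smooth projective variety of dimension $e$, the sum of any $e+1$ consecutive powers of a very ample invertible sheaf is a split-generator (Theorem~4 in \cite{Orl}). This applies to
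\[
G:=\bigoplus_{i=1}^{d+1}\L^i\quad\text{and}\quad G^*:=\bigoplus_{i=1}^{d+1}\L^{-i}.
\]

\section{Entropy of endofunctors}
Only the value at $t=0$ of the entropy function of \cite{DHKK} is needed.

\begin{defn}[cf. Definitions~2.1 and~2.5 in \cite{DHKK}]
For $N\in\langle M\rangle$, the {\it complexity} $\delta(M,N)$ is the least length $p$ of a tower
\[
0=A_0\to A_1\to\dots\to A_p\cong N\oplus N'
\]
in which $N'$ is arbitrary and the cone of each arrow is a shift of $M$. The {\it categorical entropy} of an endomorphism $f$ of $X$ is
\[
h_{cat}(f):=\lim_{n\to\infty}\frac1n\log\delta(G,(\LL f^*)^nG).
\]
\end{defn}

\begin{lem}[cf. Proposition~2.3 in \cite{DHKK}]\label{tower}
Let $F$ be an exact functor from a triangulated category to $\D^b(X)$. Let $\nu$ be the function $\delta(G,F(-))$, or the function $\delta'(E,F(-))$ for some $E\in\D^b(X)$. Then
\[
\nu(N)\le\delta(M,N)\,\nu(M)\quad\text{for all }N\in\langle M\rangle.
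\]
\end{lem}
\begin{pf}
The function $\nu$ vanishes at $0$, is invariant under shifts and does not increase on passing to a direct summand. By induction along a tower, it suffices to show that $\nu(B)\le\nu(A)+\nu(C)$ for an exact triangle $A\to B\to C$. For $\delta'$, use the long exact sequence. For $\delta$, take towers ending in $FA\oplus A'$ and $FC\oplus C'$. The object $FB\oplus A'\oplus C'$ is an extension of these two objects, so the octahedral axiom stacks the second tower on the first.
\qed
\end{pf}

\begin{lem}[cf. the proof of Theorem~2.7 in \cite{DHKK}]\label{diagonal}
There is a constant $C$ such that $\delta(G,E)\le C\,\delta'(G,E)$ for all $E\in\D^b(X)$.
\end{lem}
\begin{pf}
Generating one factor at a time, we see that $\langle G^*\boxtimes G\rangle$ contains all powers of the very ample sheaf $\L\boxtimes\L$. Hence it is $\D^b(X\times X)$, and $C:=\delta(G^*\boxtimes G,\O_\Delta)$ is finite. The functor $\P\mapsto\RR\pi_{2*}(\P\otimes^\LL\pi_1^*E)$ sends $\O_\Delta$ to $E$. It sends $G^*\boxtimes G$ to $\RR{\rm Hom}(G,E)\otimes G$, a sum of $\delta'(G,E)$ shifts of $G$. Apply Lemma~\ref{tower} to this functor.
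\qed
\end{pf}

\section{Topological entropy}
Let $f$ be an endomorphism of $X$.

\begin{defn}
The {\it Bowen ball} $B_n(x,\varepsilon)$ is the open ball with center $x$ and radius $\varepsilon$ for the metric $\max_{0\le i\le n}{\rm dist}(f^i(x),f^i(y))$. Let $s(n,\varepsilon)$ be the largest number of points at mutual distances at least $\varepsilon$ in this metric. The {\it topological entropy} of $f$ is
\[
h_{top}(f):=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log s(n,\varepsilon).
\]
\end{defn}

Thus $X$ is covered by $s(n,\varepsilon)$ Bowen balls of radius $\varepsilon$, and contains $s(n,2\varepsilon)$ disjoint ones of the same radius.

\begin{defn}
For an endomorphism $g$ of $X$, set $\deg_q(g):=\int_X g^*\omega^q\wedge\omega^{d-q}\ge0$ and
\begin{equation}\label{volume}
v(g):=\int_X(\omega+g^*\omega)^d=\sum_{q=0}^d\binom dq\deg_q(g).
\end{equation}
The {\it $q$-th dynamical degree} of $f$ is $d_q(f):=\limsup_{n\to\infty}\deg_q(f^n)^{1/n}$.
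\end{defn}

Note that $v(g)/d!$ is the volume of the graph $\Gamma_g\subset X\times X$.

To bound volumes from below we use {\it Lelong's inequality} (see Section~15 in \cite{Chi}): a closed $d$-dimensional complex submanifold of an open Euclidean ball of radius $R$ in $\CC^m$, passing through the center, has volume at least $\pi^dR^{2d}/d!$, whatever $m$ is. To bound them from above we use the following lemma. Here too, the point is that the constant does not depend on $m$.

\begin{lem}\label{count}
Given $K\ge1$ and $\theta>1$, there is $\tau\in(0,1)$ with the following property for every $m\ge1$. Let $S\subset(\tau\DD)^m$, and suppose that for each $w\in S$ there is a holomorphic function $\Phi_w$ on $\DD^m$ with
\[
|\Phi_w|\le K^m,\qquad \Phi_w(w)=1,\qquad \Phi_w=0\ \text{ on }S\setminus\{w\}.
\]
Then $\#S\le\theta^m$.
\end{lem}
\begin{pf}
Choose $\eta\in(0,1)$ so small that $\eta^{-\eta}(1-\eta)^{-1}\le\theta$, and put $\tau:=(5\theta K)^{-1/\eta}<1/2$. The number $N$ of monomials of degree at most $\eta m$ in $m$ variables satisfies
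\[
N\le\sum_{\alpha\in\ZZ_{\ge0}^m}\eta^{|\alpha|-\eta m}=\eta^{-\eta m}(1-\eta)^{-m}\le\theta^m.
\]
Suppose that $\#S>N$, and shrink $S$ to $N+1\le2\theta^m$ points. There are numbers $c_z$, not all zero, such that $\sum_{z\in S}c_zP(z)=0$ for all polynomials $P$ of degree at most $\eta m$. Scale them so that $\max_z|c_z|=c_w=1$ for some $w\in S$.

Let $P$ be the Taylor polynomial of $\Phi_w$ at $0$ of order $\lfloor\eta m\rfloor$. For $z\in S$, Cauchy's estimate for $t\mapsto\Phi_w(tz)$ on $|t|<1/\tau$ gives
\[
|\Phi_w(z)-P(z)|\le\sum_{j>\eta m}K^m\tau^j\le2K^m\tau^{\eta m}=2(5\theta)^{-m}.
\]
Therefore
\[
1=\Bigl|\sum_{z\in S}c_z\bigl(\Phi_w(z)-P(z)\bigr)\Bigr|\le2\theta^m\cdot2(5\theta)^{-m}<1,
\]
a contradiction.
\qed
\end{pf}

\section{Results}
\subsection{Spectral radii}
The left and right radicals of $\chi$ on $K_0(X)$ agree by Serre duality, and the quotient by them is the {\it numerical Grothendieck group} $\N(X)$. It is free of finite rank by the Hirzebruch--Riemann--Roch formula
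\begin{equation}\label{HRR}
\chi(a,b)=\int_X ch(a^*)\,ch(b)\,td(X),\quad a,b\in K_0(X),
\end{equation}
where $a^*$ is the dual class. For an endomorphism $g$ of $X$, the functor $\LL g^*$ has a right adjoint, so it induces an endomorphism $[\LL g^*]$ of $\N(X)_\RR$. We write $\rho([\LL g^*])$ for its spectral radius.

The pull-back also induces a ring endomorphism $g^*_H$ of $H:=\bigoplus_qH^{q,q}(X;\RR)$. Let $r_q(g)$ be its spectral radius on $H^{q,q}(X;\RR)$. We fix norms on $\N(X)_\RR$ and $H$, and use the associated operator norms.

\subsection{Entropy and volumes}
The full statement to be proved is the following.

\begin{thm}[Theorem~5.5 in \cite{KT}]\label{main}
Every surjective endomorphism $f$ of $X$ satisfies
\begin{align}
h_{cat}(f)&=\lim_{n\to\infty}\frac1n\log|\chi(G,(\LL f^*)^nG^*)|\label{eq1}\\
&=\log\rho([\LL f^*])=\log\max_q r_q(f)=\log\max_q d_q(f)\label{eq2}\\
&=h_{top}(f).\label{eq3}
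\end{align}
\end{thm}

It follows from two propositions. In the first, $a\lesssim b$ means that $a\le Cb$ for a constant $C$ independent of $g$.

\begin{prop}\label{cycle}
For all endomorphisms $g$ of $X$, we have
\[
v(g)\overset{\rm(a)}{\lesssim}\|[\LL g^*]\|
\overset{\rm(b)}{\lesssim}\delta(G,g^*G)
\overset{\rm(c)}{\lesssim}|\chi(G,g^*G^*)|
\overset{\rm(d)}{\lesssim}\|g^*_H\|
\overset{\rm(e)}{\lesssim}v(g).
\]
\end{prop}

The second is used only for \eqref{eq3}.

\begin{prop}[cf. \cite{Gro2} for (i) and \cite{Yom} for (ii)]\label{bowen}
Let $f$ be an endomorphism of $X$.
\begin{enumerate}
\item[(i)] For every small $\varepsilon>0$ there is $c>0$ such that, for all $x\in X$ and $n\ge1$,
\[
\int_{B_n(x,\varepsilon)}\bigl(\omega+f^*\omega+\dots+(f^n)^*\omega\bigr)^d\ge c.
\]
\item[(ii)] For every $\theta>1$ there are $\varepsilon,C>0$ such that, for all $x\in X$ and $n\ge1$,
\[
\int_{B_n(x,\varepsilon)}\bigl(\omega+(f^n)^*\omega\bigr)^d\le C\theta^{nd}.
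\]
\end{enumerate}
\end{prop}

\section{Proofs}
\subsection{Proof of Proposition~\ref{cycle}}
Recall that, in finite dimension, the norm of an operator is comparable to the largest absolute value of its matrix coefficients.

(a) The class $u:=[\L]-[\O_X]$ has $ch(u)=\omega+(\text{higher degrees})$. By \eqref{HRR},
\[
\deg_q(g)=\chi\bigl((u^{d-q})^*,[\LL g^*]u^q\bigr).
\]
Hence $v(g)$ is a fixed linear function of $[\LL g^*]$.

(b) For $M,N\in\D^b(X)$, two applications of Lemma~\ref{tower} give
\[
|\chi(M,\LL g^*N)|\le\delta'(M,\LL g^*N)\le\delta(G,N)\,\delta(G,g^*G)\,\delta'(M,G).
\]
Let $M$ and $N$ run through objects whose classes form a basis of $\N(X)_\RR$. Since $\chi$ is non-degenerate on this space, all matrix coefficients of $[\LL g^*]$ are bounded as required.

(c) By Lemmas~\ref{tower} and~\ref{diagonal},
\[
\delta(G,g^*G)\le\delta(G^*,G)\,\delta(G,g^*G^*)\lesssim\delta'(G,g^*G^*).
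\]
The sheaf $G^*\otimes g^*G^*$ is a sum of inverses of the sheaves $\L^i\otimes g^*\L^j$ with $i,j\ge1$. These are ample, because $g^*\L$ is globally generated. By the Kodaira vanishing theorem their inverses have cohomology only in degree $d$, so $\delta'(G,g^*G^*)=|\chi(G,g^*G^*)|$.

(d) Since $ch(G^*)\in H$, the formula \eqref{HRR} shows that $\chi(G,g^*G^*)$ is a fixed linear function of $g^*_H$.

(e) Fix closed real forms $\alpha$ and $\beta$ of types $(q,q)$ and $(d-q,d-q)$. The form $\pi_2^*\alpha\wedge\pi_1^*\beta$ is bounded on the compact manifold $X\times X$. Hence
\[
\Bigl|\int_Xg^*\alpha\wedge\beta\Bigr|=\Bigl|\int_{\Gamma_g}\pi_2^*\alpha\wedge\pi_1^*\beta\Bigr|\lesssim{\rm vol}(\Gamma_g)=\frac{v(g)}{d!}.
\]
By Poincar\'e duality, the matrix coefficients of $g^*_H$ are integrals of this kind.
\qed

\subsection{Proof of Proposition~\ref{bowen}}
There are constants $r>0$ and $K\ge1$, and for each $x\in X$ a $K$-bi-Lipschitz holomorphic chart $\varphi_x$ on the ball of radius $r$ about $x$, such that $\varphi_x(x)=0$ and
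\[
\varphi_{f(x)}\circ f\circ\varphi_x^{-1}\ \text{ is defined on $\DD^d$, with derivative of norm at most $K$.}
\]
Indeed, take a finite atlas of bi-Lipschitz charts, and take $r$ less than its Lebesgue number. Then translate the charts and multiply them all by one large constant.

Fix $x$ and $n\ge1$. Write $f_i$ for the above local expression of $f$ at the point $f^i(x)$. For $\varepsilon\le r$ and $z\in B:=B_n(x,\varepsilon)$, put $z_i:=\varphi_{f^i(x)}(f^i(z))\in\CC^d$ for $0\le i\le n$. Then $|z_i|<K\varepsilon$ and $z_{i+1}=f_i(z_i)$.

\smallskip
(i) Let $\varepsilon\le\min(r,1/K)$. In the Euclidean ball of radius $\varepsilon/K$ about $0$ in $(\CC^d)^{n+1}$, the equations $u_{i+1}=f_i(u_i)$, $0\le i<n$, define a closed $d$-dimensional submanifold through $0$. Each of its points is $(z_0,\dots,z_n)$ for some $z\in B$. Its volume is therefore at most $K^{2d}/d!$ times the integral in (i). Lelong's inequality gives the statement with $c=\pi^d(\varepsilon/K^2)^{2d}$.

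\smallskip
(ii) Take $\tau$ from Lemma~\ref{count} and put $\varepsilon:=\min(r,\tau/K)$, so that all $z_i$ lie in $(\tau\DD)^d$. We use $z_0$ as the coordinate on $B$. Each choice $I$ of $d$ among the $2d$ components of $(z_0,z_n)$ gives a holomorphic map $p_I:B\longrightarrow\DD^d$. Let $J_I$ be its Jacobian determinant. By the Cauchy--Binet formula,
\[
\int_B\bigl(\omega+(f^n)^*\omega\bigr)^d\le d!\,K^{2d}\sum_I\int_B|J_I|^2\,d{\rm vol}(z_0).
\]
Fix $I$, and for $y\in\DD^d$ set
\[
S_y:=\{z\in B\mid p_I(z)=y,\ |J_I(z)|>1\}.
\]
The part of $B$ where $|J_I|\le1$ contributes at most ${\rm vol}(\DD^d)=\pi^d$ to the last integral. On the rest, $p_I$ is a local diffeomorphism with real Jacobian $|J_I|^2$. Changing variables, we obtain
\[
\int_B|J_I|^2\,d{\rm vol}(z_0)\le\pi^d+\int_{\DD^d}\#S_y\,d{\rm vol}(y).
\]
So it suffices to show that $\#S_y\le\theta^{nd}$. We regard $S_y$ as a subset of $(\tau\DD)^{nd}$ through $z\mapsto(z_0,\dots,z_{n-1})$, and construct the functions required in Lemma~\ref{count} with $m=nd$.

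Let $w\in S_y$. For $0\le i<n$ and $u_i\in\DD^d$, consider the matrix of divided differences
\[
A_i(u_i):=\int_0^1Df_i\bigl(w_i+t(u_i-w_i)\bigr)\,dt.
\]
It is holomorphic in $u_i$, has norm at most $K$, and satisfies
\begin{equation}\label{divided}
A_i(w_i)=Df_i(w_i),\qquad A_i(z_i)(z_i-w_i)=z_{i+1}-w_{i+1}\quad(z\in B).
\end{equation}
For independent variables $u=(u_0,\dots,u_{n-1})\in\DD^{nd}$, let $M(u)$ be the $d\times d$ matrix formed by the rows $I$ of the $2d\times d$ matrix
\[
\begin{pmatrix}{\rm Id}\\ A_{n-1}(u_{n-1})\cdots A_0(u_0)\end{pmatrix},
\qquad\text{and put}\qquad
\Phi_w(u):=\frac{\det M(u)}{J_I(w)}.
\]
Each row of $M(u)$ has length at most $K^n$, and $|J_I(w)|>1$. Hence $|\Phi_w|\le K^{nd}$ by Hadamard's inequality. By the first identity in \eqref{divided} and the chain rule, $M(w)$ is the derivative of $p_I$ at $w$, so $\Phi_w(w)=1$. Finally, for $z\in S_y\setminus\{w\}$, the second identity gives
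\[
M(z)(z_0-w_0)=p_I(z)-p_I(w)=0.
\]
Since $z_0\ne w_0$, the matrix $M(z)$ is singular, so $\Phi_w(z)=0$. Lemma~\ref{count} now yields $\#S_y\le\theta^{nd}$.
\qed

\subsection{Proof of Theorem~\ref{main}}
Put $g=f^n$ in Proposition~\ref{cycle} and take $n$-th roots. By Gelfand's formula, the roots of the two operator norms tend to $\rho([\LL f^*])$ and to $\max_qr_q(f)$. Hence the roots of all the terms of the cycle tend to one and the same limit $\lambda\ge r_0(f)=1$. The summands in \eqref{volume} are non-negative, so $\lambda=\max_qd_q(f)$. This proves \eqref{eq1} and \eqref{eq2}, with common value $\log\lambda$.

Let $\theta>1$, and take $\varepsilon$ as in Proposition~\ref{bowen}~(ii). Covering $X$ by $s(n,\varepsilon)$ Bowen balls gives $v(f^n)\le C\theta^{nd}s(n,\varepsilon)$. Hence $\log\lambda\le d\log\theta+h_{top}(f)$, and letting $\theta\to1$ we get $\log\lambda\le h_{top}(f)$.

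Conversely, let $\mu>\lambda$ and write $T:=f^*_H$, so that $\|T^j\|=O(\mu^j)$. For $0\le i_1\le\dots\le i_d\le n$, the class
\[
T^{i_1}\omega\cup\dots\cup T^{i_d}\omega
=T^{i_1}\bigl(\omega\cup T^{i_2-i_1}(\omega\cup\cdots\cup T^{i_d-i_{d-1}}\omega)\bigr)
\]
has norm $O(\mu^n)$, uniformly in the indices, because the $d$ exponents on the right add up to $i_d\le n$. Summing Proposition~\ref{bowen}~(i) over $s(n,2\varepsilon)$ disjoint Bowen balls, we obtain
\[
c\,s(n,2\varepsilon)\le\int_X(\omega+T\omega+\dots+T^n\omega)^d=O(n^d\mu^n)
\]
for every small $\varepsilon$. Thus $h_{top}(f)\le\log\mu$. Letting $\mu\to\lambda$ proves \eqref{eq3}.
\qed

\end{document}
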